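\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chb}{\mathrm{ch,b}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\Vir}{Vir}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A direct computation of vertex algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bakalov, De Sole and Kac on the cohomology of freely generated conformal vertex algebras and of vertex algebras with zero translation operator. The main tool is an explicit homotopy, which shrinks the complex of a freely generated vertex algebra to the cochains on its generators. Neither Poisson vertex algebra cohomology nor spectral sequences are used. The argument also shows that the bounded cohomology of these freely generated algebras is their whole cohomology, and it covers the universal affine vertex algebras of non-critical level.
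\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The cohomology $H_{\ch}(V,M)$ of a vertex algebra (VA) $V$ with coefficients in a module $M$ was defined in \cite{BDSHK19}, by means of the chiral operad of \cite{BD04}. Its complex resembles the Chevalley--Eilenberg complex of a Lie algebra. The difference is that an $n$-cochain depends on a rational function of $z_1,\dots,z_n$, in addition to $n$ vectors, and its values are polynomials in $\la_1,\dots,\la_n$. A filtration of $V$ singles out a subcomplex of bounded cochains, with cohomology $H_{\chb}(V,M)$. We omit $M$ from the notation when $M=V$.

Bakalov, De Sole and Kac \cite{BDSK21} studied $H_{\chb}(V)$ through a spectral sequence. The comparison of the chiral and classical operads \cite{BDSHK20} identifies its second term with the classical cohomology of the Poisson vertex algebra $\mathrm{gr}\,V$. The main theorem of \cite{BDSHKV21} replaces this with variational Poisson cohomology, which is computed in \cite{BDSK20} with the help of \cite{BKV99}. Further spectral sequence arguments then lead back to $V$. For $\dd=0$, the comparison with Harrison cohomology is taken from \cite{BDSKV19}.

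These comparison theorems have since been applied to chiral quantization \cite{BN26,Kh26}. A different route, through the basic complex, was proposed in \cite{DSHK25}. That paper points out that the vacuum prevents the basic complex from mapping onto the ordinary one, and it records the equality $H^n_{\chb}=H^n_{\ch}$ as unknown for $n\geq2$. In Huang's cohomology theory, classes of degree $2$ were reduced to data on generators in \cite{KQ24}.

Our purpose is to obtain the main theorem of \cite{BDSK21} directly from the definition of the differential $d$. For $V$ freely generated, we introduce an operator $h$ that detaches one factor from one of the vectors and places it at a new point, joined to the old one by a simple pole. A single residue computation (Lemma \ref{lem:key}) shows that $dh+hd$ is triangular, and its generalized kernel turns out to be the space of cochains on the generators. If $V$ is conformal, Cartan's formula then leaves a complex $\wt K_0$, finite-dimensional in each degree, such that
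\begin{equation}\label{eq:main}
H^n_{\chb}(V)=H^n_{\ch}(V)\simeq H^n(\wt K_0)\oplus H^{n+1}(\wt K_0)\,,\qquad n\geq0\,.
\end{equation}
In the examples, $\wt K_0$ is found by counting conformal weights. The case $\dd=0$ needs only partial fractions. We thus prove the following theorem. Parts (a)--(e) are \cite[Theorem 1.1]{BDSK21}, and the last assertion is a by-product of the proof.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item
Regard a commutative associative superalgebra $V$ and a $V$-module $M$ as a VA and a VA module with $\dd=0$. Then $H_{\ch}(V,M)$ is the Harrison cohomology $H_{\Har}(V,M)$.
\item
Suppose that a VA $V$ has a Virasoro element and is freely generated by finitely many elements of positive conformal weight. Then every $H^n_{\chb}(V)$ is finite-dimensional. This applies to the universal $W$-algebras $W^k(\mf g,f)$ with $k\neq-h^\vee$.
\item
For every $c$, the dimension of $H^n_{\chb}(\Vir^c)$ is $1$ if $n=0,2,3$, and $0$ for all other $n$.
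\item
For the free superfermions $F_{\mf h}$, the dimension of $H^n_{\chb}(F_{\mf h})$ is $1$ if $n=0$, and $0$ if $n\geq1$.
\item
For the free superbosons $B_{\mf h}$ and all $n\geq0$,
$$
H^n_{\chb}(B_{\mf h})\simeq (S^n(\Pi\mf h))^*\oplus(S^{n+1}(\Pi\mf h))^*\,.
$$
\end{enumerate}
In cases (b)--(e), the natural map $H_{\chb}(V)\to H_{\ch}(V)$ is an isomorphism.
\end{theorem}

From the literature we take only the definition of the complex, the elementary theory of vertex algebras, and the fact that $W^k(\mf g,f)$ satisfies the hypotheses of (b) \cite{KW04}. Several of the ideas are older. The operator $h$ is modeled on the Euler homotopy of the Koszul complex, and passing to the generalized kernel of $dh+hd$ is the usual algebraic Hodge decomposition. The basic complex and the energy operator of Section \ref{sec:5} are adapted from \cite{BKV99,BDSK20,DSHK25}, and the weight argument goes back to Gelfand and Fuks (see \cite{Fu86}). Lemma \ref{lem:shuffle}, which we reprove, is a form of the identification of the chiral operad of a trivial one-dimensional $\mb F[\dd]$-module with the Lie operad \cite[3.1.5]{BD04}, \cite{BDSHK20}. The shuffle identity in its proof is known as the Kleiss--Kuijf relation.

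We work over a field $\mb F$ of characteristic $0$. Positive conformal weights are rational numbers, or real numbers if $\mb R\subset\mb F$. All spaces are superspaces. Formulas are displayed for even vectors, and the remaining signs are given by the Koszul rule. This loses nothing, since all our operations on cochains are built from even linear maps and permutations of tensor factors.

\section{Basic definitions}\label{sec:2}

This section fixes notation and writes the cohomology complex in terms of residues. For the general theory of vertex algebras, see \cite{K98}.

\subsection{Vertex algebras}

We denote the vacuum by $\vac$ and the translation operator by $\dd$. The field of $a\in V$, acting on $V$ or on a module, is $a(z)=\sum_k a_{(k)}z^{-k-1}$. We put $a_\la=\Res_z e^{\la z}a(z)$ and ${:}ab{:}=a_{(-1)}b$. Every module $M$ carries an operator $\dd$ with $[\dd,a(z)]=(\dd a)(z)$.

A \emph{Virasoro element} is an even $L\in V$ such that $L_\la L=(\dd+2\la)L+\frac c{12}\la^3\vac$, $L_{(0)}=\dd$, and $L_{(1)}$ is diagonalizable. The eigenvalues of $L_{(1)}$ are the \emph{conformal weights} $\Delta$, and $\Delta(a_{(k)}b)=\Delta(a)+\Delta(b)-k-1$.

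\subsection{The cohomology complex}

Let $z_{ij}=z_i-z_j$, and set
$$
\mc O_n=\mb F[z_{ij}^{\pm1}]_{1\leq i<j\leq n}\,,\qquad
M_n=M[\la_1,\dots,\la_n]/\langle\dd+\la_1+\dots+\la_n\rangle\,,
$$
where $\langle\Phi\rangle$ is the image of $\Phi$. Eliminating any one $\la_k$ identifies $M_n$ with the $M$-valued polynomials in the other variables.

The space $C^n(V,M)$ consists of the linear maps $Y\colon V^{\otimes n}\otimes\mc O_n\to M_n$ that are alternating under permutations of the triples $(v_i,z_i,\la_i)$ and satisfy
\begin{align}
Y(\dd_iv;f)&=-\la_iY(v;f)-Y(v;\dd_{z_i}f)\,,\label{eq:s1}\\
Y(v;z_{ij}f)&=(\dd_{\la_i}-\dd_{\la_j})Y(v;f)\,.\label{eq:s2}
\end{align}
Here $v=(v_1,\dots,v_n)$, and $\dd_i$ applies $\dd$ to $v_i$. Unless we say otherwise, an entry $v_i$ carries the variables $z_i,\la_i$, wherever it stands in the list.

Given $f$ and an index $i$, we factor $f=f_ig_i$, where $1/f_i$ is the product of those factors of the reduced denominator of $f$ that do not involve $z_i$. Thus all the poles of $g_i$ involve $z_i$. The differential of $Y\in C^n(V,M)$ is
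\begin{equation}\label{eq:d}
(dY)(v_0,\dots,v_n;f)=\sum_i(-1)^iA_i+\sum_{i<j}(-1)^{i+j}B_{ij}\,,
\end{equation}
where
\begin{align*}
A_i&=\Res_{z_i}e^{\la_iz_i}\,v_i(z_i)\,\bigl(g_i|_{z_k=\dd_{\la_k},\,k\neq i}\bigr)\,Y(v_0,\dots,\widehat{v_i},\dots,v_n;f_i)\,,\\
B_{ij}&=\Res_xe^{\la_ix}\,Y\bigl(v_i(x)v_j,v_0,\dots,\widehat{v_i},\dots,\widehat{v_j},\dots,v_n;f|_{z_i=z_j+x}\bigr)\,.
\end{align*}
In $A_i$, the function $g_i$ is expanded for large $z_i$ and acts on any polynomial representing the value of $Y$. In $B_{ij}$, the function is expanded for small $x$, and the first entry carries the variables $z_j$ and $\la_i+\la_j$. All the residues are finite sums.

This is the complex of \cite{BDSHK19}, in the explicit form of \cite[Section 4.3]{BDSK21}, with two changes of notation. We replace $z_i$ by $-z_i$. We also write symmetric maps on $\Pi V$ as alternating maps on $V$, as for Lie superalgebras, and drop an overall sign of $d$ that depends only on the degree and parity of $Y$. Hence its cohomology is $H_{\ch}(V,M)$.

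The next observation applies, by \eqref{eq:s1}, to $y=Y(v;\cdot\,)$ whenever $\dd v_j=0$ for $j\in J$.

\begin{lemma}\label{lem:zero}
Let $J$ be a nonempty proper subset of $\{1,\dots,n\}$, and let $y\colon\mc O_n\to M_n$ be a linear map with $y\circ\dd_{z_j}=-\la_jy$ for $j\in J$. If $f$ has no pole on any diagonal $z_j=z_k$ with $j\in J$, $k\notin J$, then $y(f)=0$.
\end{lemma}
\begin{proof}
The derivation $\sum_{j\in J}\dd_{z_j}$ kills the denominator of $f$, so one of its powers kills $f$. Hence a power of $\sum_{j\in J}\la_j$ kills $y(f)$. This sum acts injectively on $M_n$, as one sees by eliminating some $\la_k$ with $k\notin J$.
\end{proof}

\subsection{Freely generated VAs and bounded cochains}\label{sec:free}

Let $U\subset V$ be a finite-dimensional subspace with a fixed homogeneous basis, whose elements $u$ we call generators, and let $R=\mb F[\dd]U$. We suppose that $V$ is \emph{freely generated}: the ordered normally ordered monomials in the $\dd^ku$, without repeated odd factors, form a basis of $V$.

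Give each generator a positive real degree, and put $\deg\dd^ku=\deg u$. Let $\fil^sV$ be the span of all normally ordered monomials of total degree at most $s$, the vacuum having degree $0$. We require that $u_\la u'\in(\fil^{\deg u+\deg u'-1}V)[\la]$ for all generators $u,u'$. Then
\begin{equation}\label{eq:good}
(\fil^sV)_{(k)}\fil^tV\subset\fil^{s+t}V\quad(k<0)\,,\qquad
(\fil^sV)_{(k)}\fil^tV\subset\fil^{s+t-1}V\quad(k\geq0)\,.
\end{equation}
This standard fact \cite{Li04,DSK05} follows by induction on $s+t$, using the commutator formula when the first monomial has one factor, and the formula for the modes of a normally ordered product when it has more.

Any such choice of degrees is allowed below. In case (b) one can take $\deg u=\Delta(u)$. When $L$ is a generator one can also lower its degree to $1$, since $L_{(0)}u=\dd u$ and $\Delta(L_{(k)}u)\leq\Delta(u)$ for $k\geq1$. In cases (c)--(e) one can take all degrees equal to $1$. The last two choices are those of \cite{BDSK21}.

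By \eqref{eq:good}, the normally ordered product is commutative and associative up to terms of lower filtration. So symmetrizing normally ordered monomials gives an isomorphism of $\mb F[\dd]$-modules $S(R)\to V$, which we use to identify the two spaces. From now on, $ab$ is the product in $S(R)$, a \emph{monomial} is a product in $S(R)$ of elements $\dd^ku$, and $\ell(a)$ is its number of factors. The space $\fil^sV$ is spanned by the monomials of degree at most $s$. For monomials $a,b$, \eqref{eq:good} gives
\begin{equation}\label{eq:lead}
a(x)b=(e^{x\dd}a)\,b+\text{terms of degree less than }\deg a+\deg b\,.
\end{equation}

An \emph{argument} is a tuple $\xi=(v_1,\dots,v_n;f)$ of monomials $v_i$ and a function $f\in\mc O_n$. Put $\deg v=\sum_i\deg v_i$, and let $r(f)$ be the number of diagonals on which $f$ has a pole. A cochain $Y\in C^n(V,V)$ lies in $\fil^pC^n$ if
$$
Y(v;f)\in(\fil^{\deg v+r(f)-p}V)_n\quad\text{for every argument }(v;f)\,,
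$$
where the right-hand side stands for its image in $V_n$. It is \emph{bounded} if this holds for some $p\in\mb Z$.

We have $d\fil^pC\subset\fil^{p+1}C$. Indeed, in each term of \eqref{eq:d}, either a polar diagonal of $f$ disappears, or only modes $v_{i\,(k)}$ with $k\geq0$ occur; now apply \eqref{eq:good}. So the bounded cochains form a subcomplex $C_{\mathrm b}(V)$, whose cohomology is $H_{\chb}(V)$.

\section{Vertex algebras with $\dd=0$}\label{sec:3}

Here we prove Theorem \ref{thm:main}(a). Its special case $V=\mb F\vac$ will allow us to discard the values of a cochain on the vacuum.

\subsection{Partial fractions and shuffles}

Let $\dd=0$ on $M$. For $n\geq1$, let $Q_n$ be the space of linear maps $y\colon\mc O_n\to M_n$ such that
$$
y(\dd_{z_i}f)=-\la_iy(f)\,,\qquad y(z_{ij}f)=(\dd_{\la_i}-\dd_{\la_j})y(f)\,.
$$
For an ordering $w=w_1\cdots w_n$ of $1,\dots,n$, put $p_w=(z_{w_1w_2}\cdots z_{w_{n-1}w_n})^{-1}$. A \emph{shuffle sum} is the formal sum of all shuffles of two nonempty words $a,b$ such that $ab$ is an ordering.

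\begin{lemma}\label{lem:shuffle}
For $y\in Q_n$, the values $y(p_w)$ lie in $M$. The map $y\mapsto(w\mapsto y(p_w))$ identifies $Q_n$ with the $M$-valued functions on orderings that vanish on all shuffle sums.
\end{lemma}
\begin{proof}
Call $w$ special if $w_1=1$. We first show, by induction from $Q_1=M$, that evaluation at the special $p_w$ is an isomorphism $Q_n\to M^{(n-1)!}$.

Let $n\geq2$ and $y\in Q_n$. By Lemma \ref{lem:zero}, $y$ kills every function that is polynomial in $z_n$. Hence, for $g\in\mc O_{n-1}$ and $j<n$, the value $y(g/z_{nj})$ is killed by $\dd_{\la_n}-\dd_{\la_j}$, so it involves $\la_j,\la_n$ only through their sum. Setting $\la_n=0$ in it defines $y_j(g)$, and $y_j\in Q_{n-1}$. By partial fractions in $z_n$, the maps $y_1,\dots,y_{n-1}$ determine $y$. They can be prescribed arbitrarily, as shown by
$$
y(f)=\sum_{j<n}\Res_xe^{\la_nx}\,y_j\bigl(f|_{z_n=z_j+x}\bigr)\big|_{\la_j\mapsto\la_j+\la_n}\,.
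$$
Now let $w$ be a special ordering of $1,\dots,n-1$. Inserting $n$ immediately after $w_k$ multiplies $p_w$ by $z_{w_kn}^{-1}-z_{w_{k+1}n}^{-1}$, where the second term is absent for $k=n-1$. The resulting $n-1$ functions are related to the functions $p_w/z_{nj}$ by an invertible constant matrix. This completes the induction.

Next, $\sum p_w=0$ when $w$ runs over the shuffles of $a$ and $b$. Indeed, this sum has at most simple poles. If $i,j$ belong to different words, the residues at $z_i=z_j$ of the terms $\cdots ij\cdots$ and $\cdots ji\cdots$ cancel. If they belong to the same word, the residue is zero or, up to sign, a sum of the same kind with $n-1$ letters, which vanishes by induction. So the sum is a polynomial of degree $1-n<0$, hence zero.

Finally, if $a$ is nonempty, the shuffle sum of $a$ and $1b$ is $a1b$ plus orderings in which $1$ occurs earlier. Thus the special orderings span all orderings modulo shuffle sums. It follows that all $y(p_w)$ lie in $M$, and that a function vanishing on shuffle sums is determined by its special values. Together with the first step, this proves the lemma.
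\end{proof}

\subsection{Harrison cohomology}

The Harrison complex \cite{Har62} has $M$ in degree $0$. In degree $n\geq1$ it consists of the maps $\gamma\colon V^{\otimes n}\to M$ that vanish on signed shuffle products. Its differential is the Hochschild differential.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
In degree $0$, both complexes are $M$ with zero differential. For $Y\in C^n(V,M)$ with $n\geq1$, put $\gamma(v)=Y(v;p_{12\cdots n})$. Since $Y(v;\cdot\,)\in Q_n$ is determined by its values on the $p_w$, the alternating property of $Y$ is equivalent to
$$
Y(v;p_w)=\sgn(w)\,\gamma(v_{w_1},\dots,v_{w_n})\,.
$$
So, by Lemma \ref{lem:shuffle}, $Y\mapsto\gamma$ is a bijection onto the Harrison cochains.

Evaluate \eqref{eq:d} at $f=p_{01\cdots n}$, noting that $v_i(z)$ is multiplication by $v_i$. For $0<i<n$ we have $f_i=p_{0\cdots i-1}\,p_{i+1\cdots n}$, so $A_i=0$ by Lemma \ref{lem:zero}. Also $B_{ij}=0$ unless $j=i+1$. The remaining terms are
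$$
A_0=v_0\gamma(v_1,\dots,v_n)\,,\qquad A_n=-v_n\gamma(v_0,\dots,v_{n-1})\,,
$$
$$
B_{i,i+1}=(-1)^i\gamma(v_0,\dots,v_iv_{i+1},\dots,v_n)\,.
$$
With the signs in \eqref{eq:d}, they add up to the Hochschild differential of $\gamma$.
\end{proof}

\subsection{Removing the vacuum}

Let $V$ be as in Section \ref{sec:free} and let $M$ be any $V$-module. Denote by $C_\circ(V,M)$ the space of cochains with $Y(\vac,\dots,\vac;f)=0$ for all $f$, with no condition in degree $0$.

\begin{corollary}\label{cor:vac}
The inclusions $C_\circ(V,M)\subset C(V,M)$ and $C_\circ(V,V)\cap C_{\mathrm b}(V)\subset C_{\mathrm b}(V)$ are quasi-isomorphisms of complexes.
\end{corollary}
\begin{proof}
Since $\vac_\la=0$, restriction is a chain map $C(V,M)\to C^{\geq1}(\mb F\vac,M)$, with kernel $C_\circ(V,M)$. Summing \eqref{eq:s1} over $i$ shows that the values of a cochain in the target are killed by $\sum_i\la_i=-\dd$. By the preceding proof, the target is therefore the part of positive degree of the Harrison complex of $\mb F$ with coefficients in $N=\Ker\dd|_M$.

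This complex is acyclic. It vanishes in degrees $n\geq3$, because the signs of the $(2,n-2)$-shuffles add up to $\sum_{1\leq i<j\leq n}(-1)^{i+j-1}=\lfloor n/2\rfloor\neq0$. In degrees $1$ and $2$ it is the identity map $N\to N$.

The restriction is onto: extend a cochain by zero to the arguments of positive degree. By Lemma \ref{lem:shuffle}, the coefficients of all its values are multiples of the single vector $\gamma(\vac,\dots,\vac)$. So this extension is bounded when $M=V$, and both claims follow.
\end{proof}

\section{Reduction to the generators}\label{sec:4}

In this section $V$ is as in Section \ref{sec:free} and $M$ is any $V$-module. No Virasoro element is needed.

\subsection{The homotopy}

Define $\sigma\colon V\to R\otimes V$ by
$$
\sigma(a_1\cdots a_m)=\sum_{k=1}^m a_k\otimes a_1\cdots\widehat{a_k}\cdots a_m\,,\qquad a_k\in R\,,
$$
and write $\sigma(v)=v'\otimes v''$, omitting the summation. This map preserves degree. We have $\sigma\vac=0$, $v'v''=\ell(v)v$, and
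\begin{equation}\label{eq:sigma}
\sigma(\dd v)=\dd v'\otimes v''+v'\otimes\dd v''\,,\qquad
\sigma(ab)=a'\otimes a''b+b'\otimes ab''\,.
\end{equation}
Let $h=0$ on $C^0(V,M)$, and for $Y\in C^{n+1}(V,M)$ put
\begin{equation}\label{eq:h}
(hY)(v_1,\dots,v_n;f)=\sum_{j=1}^nY\Bigl(v_j',v_1,\dots,v_j'',\dots,v_n;\frac f{z_j-z_0}\Bigr)\Big|_{\la_0=0}\,,
\end{equation}
where $v_j'$ carries $z_0,\la_0$ and $v_j''$ carries $z_j,\la_j$.

Clearly $hY$ is alternating and satisfies \eqref{eq:s2}, and its $j$-th summand satisfies \eqref{eq:s1} for $i\neq j$. For $i=j$, use \eqref{eq:sigma} and $(\dd_{z_0}+\dd_{z_j})(f/z_{j0})=(\dd_{z_j}f)/z_{j0}$. Thus $hY\in C^n(V,M)$. The operator $h$ preserves $C_\circ$. For $M=V$ it maps $\fil^pC$ to $\fil^{p-1}C$, since it adds one polar diagonal. Consequently
$$
D=dh+hd
$$
commutes with $d$ and preserves $C_\circ$ and each $\fil^pC$.

The \emph{height} of an argument $\xi=(v;f)$ is the pair $(\deg v,r(f))$, and we order heights lexicographically. For fixed $n$, only finitely many heights lie below a given one. Call an index $j$ \emph{free} if $\ell(v_j)=1$ and no pole of $f$ involves $z_j$. Set
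$$
\kappa(\xi)=\sum_{j=1}^n\ell(v_j)-\#\{\text{free indices}\}\in\mb Z_{\geq0}\,.
$$

\begin{lemma}\label{lem:key}
If $Y\in C^n(V,M)$ vanishes on all arguments of smaller height than $\xi$, then so does $DY$, and $(DY)(\xi)=\kappa(\xi)\,Y(\xi)$.
\end{lemma}
\begin{proof}
The first claim follows from the second, applied to the lower arguments. Let $\xi=(v_1,\dots,v_n;f)$. By hypothesis, we may discard every term in which $Y$ is evaluated in degree less than $\deg v$. In particular, by \eqref{eq:lead}, we may replace $a(x)b$ by $(e^{x\dd}a)b$ in all terms of type $B$. Expand the $j$-th summand of $(hdY)(\xi)$ by \eqref{eq:d}. There are four kinds of terms.

\smallskip
\emph{(1) The terms $B_{0k}$.} After the substitution $z_0=z_k+x$, there is no pole at $x=0$ unless $k=j$. For $k=j$ the function is $-f/x$, and the contribution is
$$
(-1)^{j+1}Y(v_j'v_j'',v_1,\dots,\widehat{v_j},\dots,v_n;f)=\ell(v_j)\,Y(\xi)\,.
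$$

\emph{(2) The terms $A_0$ and $A_j$.} The term $A_0$ is discarded, since $\deg v_j'>0$. So is $A_j$, unless $\ell(v_j)=1$, in which case $v_j'\otimes v_j''=v_j\otimes\vac$. Then $A_j$ contributes
$$
(-1)^j\Res_{z_j}\frac{e^{\la_jz_j}\,g_j|_{z_k=\dd_{\la_k},\,k\neq j}}{z_j-\dd_{\la_0}}\;
Y(v_j,v_1,\dots,\widehat{v_j},\dots,v_n;f_j)\Big|_{\la_0=0}\,,
$$
where $v_j$ carries $z_0,\la_0$. If $j$ is not free, then $r(f_j)<r(f)$ and this vanishes. If $j$ is free, then $g_j$ is a polynomial, and the residue substitutes $\dd_{\la_0}$ for $z_j$ in the numerator. By \eqref{eq:s2}, $g_j$ then turns $f_j$ into $f|_{z_j=z_0}$. Applying $e^{\la_j\dd_{\la_0}}$ and setting $\la_0=0$ renames $\la_0$ as $\la_j$. Moving $v_j$ back to its place, we get $-Y(\xi)$.

\smallskip
Summed over $j$, the terms (1) and (2) give $\kappa(\xi)Y(\xi)$. We show that the others cancel $(dhY)(\xi)$.

\smallskip
\emph{(3) The terms $A_i$ with $i\neq0,j$.} Here $f/z_{j0}$ factors as $(f_i/z_{j0})\,g_i$, and $g_i$ does not involve $z_0$. So the sum of these terms over $j\neq i$ is the term of $(dhY)(\xi)$ in which $v_i$ acts on $hY$, but with the sign $(-1)^i$ instead of $(-1)^{i-1}$.

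\smallskip
\emph{(4) The terms $B_{ik}$ with $1\leq i<k$.} We compare their sum over $j$ with the term of $(dhY)(\xi)$ that merges $v_i$ and $v_k$. Both carry the sign $(-1)^{i+k}$. The merged entry and the detached factor occupy the first two places of $Y$ in opposite orders, which gives a relative minus sign. Hence the summands with $j\neq i,k$ cancel. In the remaining part of $(dhY)(\xi)$, the factor is detached from the merged entry, and by \eqref{eq:sigma}
$$
\sigma\bigl((e^{x\dd}v_i)v_k\bigr)=v_k'\otimes(e^{x\dd}v_i)v_k''+e^{x\dd}v_i'\otimes(e^{x\dd}v_i'')v_k\,.
$$
The first term cancels the summand $j=k$. The second cancels the summand $j=i$, because \eqref{eq:s1} at $\la_0=0$ and Taylor's formula give
$$
Y\Bigl(e^{x\dd}v_i',\dots;\frac g{z_k-z_0}\Bigr)\Big|_{\la_0=0}
=Y\Bigl(v_i',\dots;\frac g{z_k+x-z_0}\Bigr)\Big|_{\la_0=0}
$$
for every $g$ independent of $z_0$.
\end{proof}

\subsection{The generalized kernel of $D$}

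Let $K(M)$ be the space of all $Y\in C_\circ(V,M)$ such that, for each argument $\xi$, we have $(D^mY)(\xi)=0$ for all large $m$.

\begin{lemma}\label{lem:hodge}
There is an operator $G$ on $C_\circ(V,M)$, commuting with $d$, such that $\pi=1-DG$ is a projection onto $K(M)$. In particular, $K(M)$ is a subcomplex and
\begin{equation}\label{eq:hodge}
1-\pi=d(hG)+(hG)d\,.
\end{equation}
For $M=V$, the operators $\pi$ and $hG$ send bounded cochains to bounded cochains.
\end{lemma}
\begin{proof}
Put $q_m(t)=\prod_{k=0}^m(t-k)^m$, and fix $\xi$. On the arguments of height at most that of $\xi$, the function $\kappa$ is bounded by some $m$. By Lemma \ref{lem:key}, each application of $\prod_{k=0}^m(D-k)$ makes a cochain vanish at one more of these finitely many heights. Enlarging $m$, we get $(q_m(D)Y)(\xi)=0$ for all $Y$.

Choose polynomials $b_m$ such that $t^m$ divides $b_m(t)$ and $\prod_{k=1}^m(t-k)^m$ divides $1-tb_m(t)$. Then $q_m$ divides $b_{m'}-b_m$ for $m'\geq m$. So $(b_m(D)Y)(\xi)$ is independent of $m$ for large $m$, and we define $(GY)(\xi)$ to be this value. The conditions defining cochains, $C_\circ$ and $\fil^pC$ pass to such limits. Moreover $d$ and $D$ commute with such limits, since each value of $dY$ or $hY$ depends on finitely many values of $Y$. Hence $G$ commutes with $d$ and $D$, and preserves $C_\circ\cap\fil^pC$.

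Since $q_m$ divides $t^k(1-tb_{m'}(t))$ for $k,m'\geq m$, the image of $\pi$ lies in $K(M)$. Since $t^m$ divides $b_m$, the operator $G$ vanishes on $K(M)$, so $\pi$ is the identity there.
\end{proof}

Let $\Alt^n(M)$ be the space of linear maps $U^{\otimes n}\to M_n$ that are alternating under permutations of the pairs $(u_i,\la_i)$. Define the restriction $\rho\colon C^n(V,M)\to\Alt^n(M)$ by $(\rho Y)(u)=Y(u;1)$.

\begin{theorem}\label{thm:red}
The map $\rho\colon K^n(M)\to\Alt^n(M)$ is bijective, and the inclusion $K(M)\subset C(V,M)$ is a quasi-isomorphism. Moreover, $K(V)$ consists of bounded cochains, and $H(K(V))=H_{\chb}(V)=H_{\ch}(V)$.
\end{theorem}
\begin{proof}
In degree $0$ we have $D=0$ and $K^0(M)=M_0=\Alt^0(M)$, and all $0$-cochains with $M=V$ are bounded. Let $n\geq1$.

\smallskip
\emph{Injectivity.} Suppose that $0\neq Y\in K^n(M)$ and $\rho Y=0$. Take $\xi=(v;f)$ of least height with $Y(\xi)\neq0$. Lemma \ref{lem:key} gives $(D^mY)(\xi)=\kappa(\xi)^mY(\xi)$, so $\kappa(\xi)=0$. This means that every index outside $J=\{j\mid v_j=\vac\}$ is free. If $J$ is empty, then $f$ is a polynomial, and \eqref{eq:s1}, \eqref{eq:s2} express $Y(\xi)$ through $\rho Y=0$. If $J$ contains all indices, then $Y(\xi)=0$ since $Y\in C_\circ$. Otherwise $Y(\xi)=0$ by Lemma \ref{lem:zero}. Each case is a contradiction.

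\smallskip
\emph{Surjectivity.} We first extend $y\in\Alt^n(M)$ to a cochain $\widehat y\in C_\circ$. Eliminate $\la_n$ and set $z_n=0$. For a tuple $u$ of generators, write $y(u)=\sum_\beta y_\beta\la^\beta/\beta!$, and put
$$
\varphi_u(f)=\sum_{\alpha,\beta\in\mb Z_{\geq0}^{n-1}}\bigl([z^{\beta-\alpha}]f\bigr)\,y_\beta\,\frac{\la^\alpha}{\alpha!}\,.
$$
Here $[z^\nu]f$ is the coefficient of $z^\nu$ in the expansion of $f$ for $|z_1|\gg\dots\gg|z_{n-1}|$. The sum is finite, because finitely many $y_\beta$ are nonzero and $f$ has finitely many homogeneous components. We have $\varphi_u(1)=y(u)$ and $\varphi_u(z_if)=\dd_{\la_i}\varphi_u(f)$, which is \eqref{eq:s2}. The operators $T_i\varphi=-\la_i\varphi-\varphi\circ\dd_{z_i}$, $1\leq i\leq n$, on maps $\mc O_n\to M_n$ commute with each other and preserve \eqref{eq:s2}. So
$$
(\dd^{k_1}u_1,\dots,\dd^{k_n}u_n;f)\mapsto(T_1^{k_1}\cdots T_n^{k_n}\varphi_u)(f)
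$$
satisfies \eqref{eq:s1} and \eqref{eq:s2}. Extend this map by zero to the arguments with some $\ell(v_i)\neq1$, and take its alternating average over $S_n$. The result $\widehat y$ satisfies $\rho\widehat y=y$. For $M=V$ it is bounded: if the values of $y$ lie in $(\fil^mV)_n$, then so do those of $\widehat y$.

Now let $s$ be the least degree of a tuple of generators on which $y$ is nonzero. Then $\widehat y$ vanishes in degrees less than $s$. As $\kappa(u;1)=0$, Lemma \ref{lem:key} gives $(D^k\widehat y)(u;1)=0$ for $k\geq1$ and $\deg u\leq s$. Hence $y-\rho\pi\widehat y$ vanishes on all tuples of degree at most $s$. There are finitely many tuples of generators, so repeating this step writes $y$ as the restriction of a finite sum of cochains of the form $\pi\widehat y$. These lie in $K(M)$, and they are bounded if $M=V$. By injectivity, all of $K(V)$ is bounded.

\smallskip
\emph{Cohomology.} By \eqref{eq:hodge}, $K(M)$ is a deformation retract of $C_\circ(V,M)$, and $K(V)$ is also a deformation retract of $C_\circ(V,V)\cap C_{\mathrm b}(V)$. Now apply Corollary \ref{cor:vac}.
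\end{proof}

\section{The energy operator}\label{sec:5}

Assume now that $V$ also has a Virasoro element $L$, and that the generators have positive conformal weights. We prove \eqref{eq:main} and deduce Theorem \ref{thm:main}(b).

\subsection{Cartan's formula}

Let $\wt V=V[\mu]$ be the $V$-module in which the fields act $\mb F[\mu]$-linearly and the translation operator is $\dd+\mu$. Eliminating $\mu$ gives
$$
\wt V_n=V[\la_1,\dots,\la_n]\,,\qquad \mu=-(\dd+\la_1+\dots+\la_n)\,.
$$
Thus $C(V,\wt V)$ is the basic complex: the formulas are those of $C(V,V)$, but no quotient is taken. We grade $\wt V_n$ by conformal weight, with each $\la_i$ of weight $1$. Its weights are nonnegative and its weight spaces are finite-dimensional.

On $C(V,\wt V)$ define $\iota$, which is zero on $C^0$, and the \emph{energy operator} $E$ by
$$
(\iota Y)(v_1,\dots,v_n;f)=\dd_{\la_0}Y(L,v_1,\dots,v_n;f)\big|_{\la_0=0}\,,\qquad E=d\iota+\iota d\,,
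$$
where $L$ carries $z_0,\la_0$.

\begin{lemma}\label{lem:E}
If $f$ is homogeneous of degree $|f|$ and $\Delta(v)=\sum_j\Delta(v_j)$, then
$$
(EY)(v;f)=\Bigl(L_{(1)}+\sum_{j=1}^n\la_j\dd_{\la_j}+n+|f|-\Delta(v)\Bigr)Y(v;f)\,.
$$
\end{lemma}
\begin{proof}
The terms $A_i$ and $B_{ij}$ of $\iota dY$ with $i\geq1$ cancel $d\iota Y$, by the same signs as in steps (3) and (4) of Lemma \ref{lem:key}. The terms $A_0$ and $B_{0j}$ give
$$
(L_{(1)}-\Delta(v))Y(v;f)-\sum_j\dd_{\la_j}Y(\dd_jv;f)\,.
$$
Apply \eqref{eq:s1} to the last sum. It remains to note that, by \eqref{eq:s2} and $\sum_j\dd_{z_j}f=0$,
\[
\sum_j\dd_{\la_j}Y(v;\dd_{z_j}f)=Y\Bigl(v;\sum_jz_{j1}\dd_{z_j}f\Bigr)=|f|\,Y(v;f)\,.\qedhere
\]
\end{proof}

In \eqref{eq:h} the number of entries goes up by $1$, the degree $|f|$ goes down by $1$, and $\Delta(v)$ is unchanged. So $E$ commutes with $h$ as well as with $d$, and it preserves $\wt K=K(\wt V)$. Let $\wt K_0$ be the kernel of $E$ on $\wt K$. By Theorem \ref{thm:red} and Lemma \ref{lem:E}, $E$ is diagonalizable on $\wt K$, and $\rho$ gives
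\begin{equation}\label{eq:K0}
\wt K_0^n\simeq\bigl\{y\in\Alt^n(\wt V)\bigm| y(u)\text{ has weight }\Delta(u)-n\text{ for all tuples $u$ of generators}\bigr\}\,.
\end{equation}
In particular, $\dim\wt K_0^n<\infty$.

\subsection{Passing to the adjoint module}

\begin{theorem}\label{thm:les}
For every $n\geq0$ there is an exact sequence
$$
0\to H^n(\wt K_0)\to H^n_{\ch}(V)\to H^{n+1}(\wt K_0)\to0\,.
$$
\end{theorem}
\begin{proof}
The operator $E=d\iota+\iota d$ is zero on $H_{\ch}(V,\wt V)=H(\wt K)$. Since it is diagonalizable on $\wt K$, we get $H(\wt K)=H(\wt K_0)$.

The module maps $\mu\colon\wt V\to\wt V$ and $\wt V\to\wt V/\mu\wt V=V$ induce maps of cochains commuting with $d$, $h$ and $\rho$. By Theorem \ref{thm:red}, the resulting sequence
$$
\wt K\xrightarrow{\ \mu\ }\wt K\longrightarrow K(V)\longrightarrow0
$$
is obtained from $\wt V_n\to\wt V_n\to V_n\to0$ by taking alternating maps from $U^{\otimes n}$. Hence it is exact, and $\mu$ is injective in positive degrees. It follows that the map $H^n(\wt K)\to H^n(\mu\wt K)$ induced by $\mu$ is onto for all $n$ and bijective for $n\geq1$.

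By Lemma \ref{lem:E} we have $[E,\mu]=\mu$, so $\mu$ acts by zero on $H(\wt K)$. Therefore the inclusion $\mu\wt K\subset\wt K$ is zero in cohomology. The long exact sequence of $0\to\mu\wt K\to\wt K\to K(V)\to0$ thus breaks into the stated short ones.
\end{proof}

Theorems \ref{thm:red} and \ref{thm:les} give \eqref{eq:main}, and hence Theorem \ref{thm:main}(b). For $k\neq-h^\vee$, the algebra $W^k(\mf g,f)$ has a Virasoro element and finitely many free generators of positive weight \cite{KW04}, so it is included. The algebras in (c)--(e) satisfy the same hypotheses, so \eqref{eq:main} also gives the last assertion of Theorem \ref{thm:main}.

\section{Examples}\label{sec:6}

It remains to read off $H(\wt K_0)$ from \eqref{eq:K0}. For $Y\in\wt K_0$ and generators $u_i$, formula \eqref{eq:d} becomes
\begin{equation}\label{eq:small}
\begin{split}
(dY)(u_0,\dots,u_n;1)={}&\sum_i(-1)^i\,{u_i}_{\la_i}Y(\dots,\widehat{u_i},\dots;1)\\
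&+\sum_{i<j}(-1)^{i+j}\,Y({u_i}_{\la_i}u_j,\dots,\widehat{u_i},\dots,\widehat{u_j},\dots;1)\,.
\end{split}
\end{equation}
In all the cases below, $\rho Y$ has coefficients in $\mb F\vac$, so the first sum is zero. Multiples of $\vac$ in ${u_i}_{\la_i}u_j$ do not contribute to the second sum, because by \eqref{eq:s1} the corresponding polynomial is killed by $\la_i+\la_j$. For the Virasoro elements used below, see \cite{K98}.

\subsection{The Virasoro VA}

The VA $\Vir^c$ is freely generated by $L$, of weight $2$, and it has no vectors of weight $1$. By \eqref{eq:K0}, $\wt K_0^n$ is the space of alternating polynomials of weight $n$ in $\Vir^c[\la_1,\dots,\la_n]$. Such a polynomial is the Vandermonde determinant times a symmetric polynomial of weight $n-\binom n2$. This weight is $0,1,1,0$ for $n=0,1,2,3$, and negative for $n>3$. So $\wt K_0$ has one basis element in each of the degrees $0,1,2,3$:
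$$
1\,,\qquad\la_1\,,\qquad\la_1^2-\la_2^2\,,\qquad(\la_1-\la_2)(\la_1-\la_3)(\la_2-\la_3)\,.
$$
By \eqref{eq:small} and \eqref{eq:s1}, the differential of the second is $-(\la_1-\la_2)(\la_1+\la_2)\neq0$. The other differentials vanish, since $d^2=0$. Thus $H(\wt K_0)$ is $\mb F$ in degrees $0$ and $3$ and zero elsewhere. By \eqref{eq:main}, this proves Theorem \ref{thm:main}(c).

\subsection{Free superfermions}

The VA $F_{\mf h}$ is freely generated by a finite-dimensional superspace $\mf h$, with $a_\la b=(a|b)\vac$ for a nondegenerate super-skewsymmetric form. Its standard Virasoro element gives $\mf h$ weight $\frac12$. The weight in \eqref{eq:K0} is then $-n/2$, so $\wt K_0$ is $\mb F$ in degree $0$ and zero elsewhere. This proves Theorem \ref{thm:main}(d).

\subsection{Free superbosons}

The VA $B_{\mf h}$ is freely generated by a finite-dimensional superspace $\mf h$, with $a_\la b=\la(a|b)\vac$ for a nondegenerate supersymmetric form. Its standard Virasoro element gives $\mf h$ weight $1$. The weight in \eqref{eq:K0} is $0$, so $\wt K_0^n$ is the space of alternating maps $\mf h^{\otimes n}\to\mb F$, that is, $(S^n(\Pi\mf h))^*$. The differential \eqref{eq:small} is zero. This proves Theorem \ref{thm:main}(e) and completes the proof of the theorem.

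\subsection{Affine VAs}

Let $\mf g$ be a simple finite-dimensional Lie algebra and let $k\neq-h^\vee$. The universal affine VA $V^k_{\mf g}$ is freely generated by $\mf g$, with $a_\la b=[a,b]+k\la(a|b)\vac$, and the Sugawara element gives $\mf g$ weight $1$. As for bosons, $\wt K_0^n=(\bigwedge^n\mf g)^*$. Now \eqref{eq:small} is the Chevalley--Eilenberg differential, and \eqref{eq:main} gives the following.

\begin{corollary}
For $k\neq-h^\vee$ and all $n\geq0$,
$$
H^n_{\chb}(V^k_{\mf g})=H^n_{\ch}(V^k_{\mf g})\simeq H^n(\mf g,\mb F)\oplus H^{n+1}(\mf g,\mb F)\,.
$$
\end{corollary}

In particular, the upper bound conjectured in \cite[Section 7.5]{BDSK21} holds.

\end{document}
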